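# The probability of a Condorcet winner, uniformly in the numbers of voters and candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caizergues, Durand, Noy, de Panafieu and Ravelomanana proved that, under Impartial Culture with $n$ voters and a fixed number $m$ of candidates, a given candidate is the Condorcet winner with probability $a_0+a_{1,n}n^{-1/2}+O(1/n)$. We remove the restriction on $m$: we give an explicit formula whose relative error is $O(1/n)$ uniformly over all $m\ge2$. It determines the asymptotics in every joint regime of $m$ and $n$, and shows that the classical Gaussian limit is accurate exactly when $\log m=o(n)$. We also find the next term of their expansion and the asymptotics of the constant in Sauermann's theorem.

## 1. Introduction

Let $n$ voters rank $m$ candidates independently and uniformly at random. Take $d\in\{-1,0,1\}$ with $n+d$ odd, and put $k=(n+d+1)/2$. Let $P_d(m,n)$ be the probability that each rival of a given candidate is preferred to that candidate by fewer than $k$ voters.

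For $d=0$ ($n$ odd) and $d=-1$ ($n$ even), this is the probability that the candidate is the Condorcet winner. In these two cases a Condorcet winner exists with probability $\mathrm{CW}(m,n)=mP_d(m,n)$. The case $d=1$ is that of a weak Condorcet winner for even $n$.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Set
$$a(m)=\frac1{\sqrt\pi}\int_{\mathbb R}e^{-\xi^2}\Phi(\xi)^{m-1}d\xi,\qquad \nu_m(d\xi)=\frac{e^{-\xi^2}\Phi(\xi)^{m-1}}{\sqrt\pi\,a(m)}\,d\xi .$$
For $m\ge 2$, let $\mu_m>0$ and $\omega_m$ be the first and second moments of the probability measure $\nu_m$.

### Previous results

* **Fixed $m$.** The limit of $P_d(m,n)$ as $n\to\infty$ is $a(m)$ (Niemi and Weisberg [2], May [3]). Caizergues et al. [1] proved $P_d=a(m)+a_{1,n}n^{-1/2}+O_m(1/n)$ for $d\in\{0,-1\}$, with $a_{1,n}$ explicit and zero for odd $n$. They also gave an algorithm for further terms. May derived $a(m)\sim\sqrt{8\pi\log m}/m^2$.
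* **Fixed odd $n=2k-1$.** Sauermann [4] proved $\mathrm{CW}(m,n)\sim C_k\,m^{-(k-1)/k}$ as $m\to\infty$, extending May's result for $n=3$. Here $C_k$ is an $n$-fold integral, which she bounded by $(n!)^2$.
* **Both growing.** The only asymptotic formula I know is Pittel's [5]: $\mathrm{CW}(m,n)=m\,a(m)+O(m^2/\sqrt n)$ when $n\gg m^4$. He asks whether this condition can be relaxed. (The further assertion in [5] that $m\,a(m)$ decays superpolynomially is incorrect; Lemma 9 confirms May's formula.)

Kim and Shin [6] recently proved that $\mathrm{CW}$ is monotone in each variable for odd electorates.

### New results

Define
$$h(s)=s\coth s-1,\qquad \Psi(s)=\frac{2\sinh^2 s}{3\sqrt3\,|h'(s)|\sqrt{h(s)}},\qquad \Psi(0)=1 .$$
For real $\xi$, let $s(\xi)$ be the solution, with the same sign as $\xi$, of
$$4k\,h(s)=\xi^2+\log(1+\xi^2/n).\tag{1}$$
**All implied constants are absolute unless indicated otherwise.**

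**Theorem 1.** For all $m\ge2$ and $n\ge3$,
$$P_d(m,n)=a(m)\,\Psi(s)\,e^{2ds}\,e^{O(1/n)},\qquad s=s(\mu_m).$$

The error term in this formula cannot be improved. For $m=2$ and odd $n$ we have $P_0=a(2)$, while $\Psi(s)-1\asymp1/n$.

**Theorem 2.** For all $m\ge2$ and $n\ge3$ with $\log m\le n$,
$$P_d(m,n)=a(m)\left[1+\frac{d\sqrt6\,\mu_m}{\sqrt n}+\frac{3(1+4d^2)(\omega_m-\frac12)}{4n}+O\!\left(\Big(\frac{\log m}{n}\Big)^{3/2}\right)\right].$$

For fixed $m$, the first two terms are the Impartial Culture theorem of [1]. The third term is positive for $m\ge3$, because $\Phi(\xi)^{m-1}+\Phi(-\xi)^{m-1}$ increases strictly with $|\xi|$. So the rate of convergence for odd $n$ is exactly $1/n$. As a check, for $m=3$ the theorem gives $n(P_0-a(3))\to1/(8\sqrt2\,\pi)=0.02813\ldots$, and the exact data of [1] give $0.02823\ldots$ at $n=99$.

**Corollary 3.** Let $k=\lceil n/2\rceil$, with $d=0$ for odd $n$ and $d=-1$ for even $n$.

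(a) For all $m\ge2$ and $n\ge3$, $\ \mathrm{CW}(m,n)\asymp\sqrt{\min(n,\log m)}\;m^{1-n/k}$.

(b) Let $s_*>0$ solve $h(s_*)=(\log m)/(2k)$. As $m,n\to\infty$ at arbitrary rates,
$$\mathrm{CW}(m,n)\sim\frac{4\sqrt{6\pi n}}{9m}\cdot\frac{e^{2ds_*}\sinh^2s_*}{h'(s_*)} .$$

(c) As $n\to\infty$ with $m=m(n)\ge2$, we have $\mathrm{CW}(m,n)\sim m\,a(m)$ if and only if $\log m=o(n)$.

(d) As $k\to\infty$, Sauermann's constant satisfies $C_k=\frac{2e^2}{9}\sqrt{3\pi k}\,\big(1+O(\frac{\log k}k)\big)$.

Part (c) answers Pittel's question. All these results concern Impartial Culture; we do not treat the other cultures or thresholds studied in [1].

**Method and credit.** We start from the integral representation in [7, 4] and translate all coordinates on the log-odds scale. Such translations, with versions of the identities (5) and (7) below, appear in [6]. We choose a transversal slice on which the coordinates are uniform variables conditioned on their sum. This law does not depend on $m$, which is what makes the estimates uniform. The variable $w$ of Section 4 is the signed root from saddlepoint approximation [8, 9].

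## 2. An exact formula

Unless stated otherwise, $n\ge n_0$ for a large absolute constant $n_0$. The letters $c,C$ denote positive absolute constants.

The function $h$ is even, analytic and strictly convex. Near $0$ it equals $s^2/3-s^4/45+\cdots$. At infinity, $h(s)-|s|+1$ and its derivatives decay exponentially. Hence
$$h\asymp\min(s^2,|s|),\qquad |h'|\asymp\min(|s|,1),$$
and $\eta(s)=\operatorname{sgn}(s)\sqrt{h(s)}$ is a smooth bijection of $\mathbb R$ with $\eta'>0$. Likewise $F(s)=\log\Psi(s)+2ds$ is smooth, and
$$F(s)=2ds+\frac{s^2}2+O(s^4),\quad F'=O(1),\quad F''=O\big((1+|s|)^{-2}\big),\quad e^{F(s)}\asymp\frac{e^{2|s|+2ds}}{\sqrt{1+|s|}}.\tag{2}$$

### Reduction to a density

Generate the rankings from independent uniform scores in $(0,1)$, smaller scores being preferred. Let $U\in(0,1)^n$ be the scores of the given candidate. Put $q(u)=\mathbb P_u(S\ge k)$, where under $\mathbb P_u$ the variable $S$ is a sum of independent Bernoulli variables with parameters $u_1,\dots,u_n$.

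Given $U$, the comparisons with different rivals are independent. Defining $\Xi$ by $q(U)=\Phi(-\Xi)$, we obtain
$$P_d(m,n)=\mathbb E(1-q(U))^{m-1}=\mathbb E\,\Phi(\Xi)^{m-1}.\tag{3}$$
The law of $\Xi$ does not depend on $m$. Our main task is to prove a local limit theorem for it with no restriction on the size of the deviation.

**Theorem 4.** The variable $\Xi$ has a density $f_d$ satisfying $f_d(-\xi)=f_{-d}(\xi)$ and, uniformly for all $\xi\ge0$,
$$f_d(\xi)=\pi^{-1/2}e^{-\xi^2+F(s(\xi))}\big(1+O(1/n)\big).$$

### Coordinates

Let $\Sigma=\{z\in(-1,1)^n:\sum z_i=d\}$ and $D(s,x)=\cosh s-x\sinh s$. For $z\in\Sigma$ and $s\in\mathbb R$ put
$$D_i=D(s,z_i),\qquad v_i=\frac{1+z_i}2,\qquad u_i=\frac{v_ie^{-s}}{D_i},\qquad\text{so that}\quad 1-u_i=\frac{(1-v_i)e^{s}}{D_i}.$$
Equivalently, $z_i=\tanh(\operatorname{artanh}(2u_i-1)+s)$. For fixed $u$, the sum of these expressions increases from $-n$ to $n$ with $s$. Thus $(z,s)\mapsto u$ is a bijection from $\Sigma\times\mathbb R$ onto $(0,1)^n$.

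Define
$$\lambda(s,x)=\log D(s,x)+sx,\qquad\Lambda(s)=\sum_i\lambda(s,z_i),\qquad V=\sum_i(1-z_i^2).$$
Direct calculation gives $\frac12\int_{-1}^1\log D(s,x)\,dx=h(s)$ and
$$\partial_s\lambda=\frac{(1-x^2)\sinh s}{D},\qquad\partial_s^2\lambda=\operatorname{sech}^2(s-\operatorname{artanh}x).\tag{4}$$
In particular $|\partial_s\lambda|\le\min(|s|,2)$, and $|\partial_s^j\lambda|=O_j(\partial_s^2\lambda)$ for $j\ge2$. The function $\Lambda$ is strictly convex, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=V$.

We have $\partial u_i/\partial z_i=1/(2D_i^2)$ and $\partial u_i/\partial s=-(1-z_i^2)/(2D_i^2)$. In the coordinates $(z_1,\dots,z_{n-1},s)$, multiply row $i$ of the Jacobian matrix by $2D_i^2$ and then add the other rows to the last. The result is triangular with determinant $-V$. The absolute Jacobian is therefore
$$2^{-n}V\prod_iD_i^{-2}=2^{-n}Ve^{-2\Lambda(s)+2ds}.\tag{5}$$

Fix $z$ and write $Q(s)=q(u)$. The variable $X=2S-n-d$ takes odd integer values and has mean zero under $\mathbb P_v$. The likelihood ratio of $\mathbb P_u$ to $\mathbb P_v$ is $e^{-sX-\Lambda(s)}$. Hence
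$$Q(s)=e^{-\Lambda(s)}\mathbb E_v[e^{-sX};X>0],\qquad1-Q(s)=e^{-\Lambda(s)}\mathbb E_v[e^{-sX};X<0].\tag{6}$$

Let $S^{(i)}$ be $S$ without its $i$th summand, and put $\pi_i=\mathbb P_v(S^{(i)}=k-1)$. Then $\partial q/\partial u_i=\mathbb P_u(S^{(i)}=k-1)=\pi_iD_ie^{-\Lambda(s)}$, so
$$-Q'(s)=e^{-\Lambda(s)}\sum_i\frac{(1-z_i^2)\pi_i}{2D_i}.\tag{7}$$
The numbers $\pi_i$ do not depend on $s$. The function $Q$ decreases strictly from $1$ to $0$, so we may define $t=t(z,\xi)$ by $Q(t)=\Phi(-\xi)$.

Let $p_n$ be the density of a sum of $n$ independent uniform variables on $(-1,1)$. In the coordinates $z_1,\dots,z_{n-1}$, the slice $\Sigma$ has volume $2^np_n(d)$. From now on, $\mathbb E$ and $\mathbb P$ without subscripts refer to a uniform point $z\in\Sigma$. By (5), $\Xi$ has density
$$f_d(\xi)=\mathbb E\,I(z,\xi),\qquad I=p_n(d)\,V\,e^{-2\Lambda(t)+2dt}\,\frac{\varphi(\xi)}{|Q'(t)|}.\tag{8}$$
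Changing the signs of $z,s,d,\xi$ replaces $Q$ by $1-Q$ and preserves $I$. This proves the symmetry in Theorem 4.

## 3. A random point of the slice

Laplace's method applied to $p_n(x)=\frac1{2\pi}\int(\sin\theta/\theta)^n\cos(x\theta)\,d\theta$ gives the standard estimates
$$\sup p_n=O(n^{-1/2}),\qquad p_n(x)=\sqrt{\frac3{2\pi n}}\,\big(1+O(1/n)\big)\quad(|x|\le2).\tag{9}$$
For a function $g$ on $(-1,1)$, put $\langle g\rangle=\frac1n\sum_i g(z_i)-\frac12\int_{-1}^1g$. Norms of $g$ refer to the uniform probability measure. Also put $W=\sum_i\log\frac2{1-z_i}$.

**Lemma 5.** For $p\ge2$,
$$\mathbb E\langle g\rangle=O\Big(\frac{\|g\|_1}n\Big),\qquad(\mathbb E|\langle g\rangle|^p)^{1/p}=O_p\Big(\frac{\|g\|_p}{\sqrt n}\Big),\qquad\mathbb Ee^{8W/n}=O(1).$$

*Proof.* Relative to independent uniform variables, $(z_1,\dots,z_j)$ has density $p_{n-j}(d-z_1-\dots-z_j)/p_n(d)$. By (9), this is $1+O(1/n)$ for $j=1$, which gives the first bound. It is $O(1)$ for $j\le\lceil n/2\rceil$.

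Now split the coordinates into two halves. The second bound follows by applying to each half the Marcinkiewicz–Zygmund inequality $\|\sum_{i\le j}Y_i\|_p=O_p(\sqrt j\,\|Y_1\|_p)$ for centred i.i.d. variables. Finally, $\log\frac2{1-x}$ is standard exponential when $x$ is uniform. Cauchy–Schwarz between the halves gives $\mathbb Ee^{8W/n}\le C(1-16/n)^{-n/2}=O(1)$. ∎

Put $\Delta(s)=\langle\log D(s,\cdot)\rangle$, so that
$$\Lambda(s)=nh(s)+n\Delta(s)+ds.\tag{10}$$
Define
$$T=1+\sqrt n\sum_{j=2}^5\int_{\mathbb R}(1+|y|)\,|\Delta^{(j)}(y)|\,dy,\qquad\varepsilon=\frac T{\sqrt n}.$$
By (4), $\|\partial_s^j\log D(s,\cdot)\|_p\le Ch''(s)^{1/p}$ for $2\le j\le5$, and $h''$ decays exponentially. Lemma 5 and Minkowski's inequality therefore give $\mathbb ET^p=O_p(1)$ for every $p\ge 2$.

Call $z$ *good* if $T\le n^{1/4}$, and *bad* otherwise. Then
$$\mathbb P(\text{bad})=O(n^{-8}),\qquad\mathbb E\varepsilon^2=O(1/n),\qquad 1/n\le T/n\le\varepsilon^2 .$$
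The sign change following (8) preserves $T$.

Define smooth functions $r_0,r_1$ by
$$\Lambda=nh\,(1+r_0),\qquad\Lambda'=nh'\,(1+r_1).$$
Put $\rho=r_0(0)=r_1(0)$, so that $V=\frac{2n}3(1+\rho)$.

**Lemma 6.** Uniformly in $z$ and $s$, the functions $\Delta,r_0,r_1$ and their first two derivatives are $O(\varepsilon)$. If $\ell$ is any of $\Delta(s)$, $r_0(s)$, $r_1(s)$, $r_0'(0)$, $r_1'(0)$, with $s\ge0$ deterministic, then $\mathbb E[\ell;\text{good}]=O(1/n)$.

*Proof.* We have $\Delta(0)=0$, and every derivative of $\Delta$ tends to $0$ at $\pm\infty$. Hence $|\Delta(s)|\le\int|y\Delta''(y)|\,dy$ and $|\Delta^{(j)}(s)|\le\int|\Delta^{(j+1)}|$ for $j\geq 1$. So $|\Delta^{(j)}|\le\varepsilon$ for $0\le j\le4$.

The function $E=\Lambda/n-h=\Delta+ds/n$ thus satisfies $E(0)=E'(0)=0$ and $|E^{(j)}|\le2\varepsilon$ for $1\le j\le4$. Since $r_0=E/h$ and $r_1=E'/h'$, the first claim follows from the quotient rule for $|s|\ge1$. For $|s|\le1$, use
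$$\frac{E(s)}{s^2}=\int_0^1(1-y)E''(ys)\,dy,\qquad \frac{E'(s)}s=\int_0^1E''(ys)\,dy .$$

Each $\ell$ has the form $\langle g\rangle$ with $\|g\|_1=O(1)$. For $\Delta(s)$ take $g=\log D-s$, which satisfies $|g(x)|\le\log\frac2{1-x}$. For the others take $\lambda/h$, $\partial_s\lambda/h'$, or their $s$-derivatives at $0$; these are bounded by (4). So $\mathbb E\ell=O(1/n)$. The bad event contributes $O(\mathbb E[\varepsilon;\text{bad}])=O(1/n)$. ∎

## 4. Analysis at a good point

We need a comparison between a Gaussian and a small perturbation of it that remains valid far into the tails.

**Lemma 7.** There is an absolute constant $\delta_0>0$ with the following property. Let $j\in\{0,1\}$ and $\delta>0$. Suppose that $\varphi e^{-B}$ is a probability density, with $B\in C^1(\mathbb R)$ and
$$|B'(y)|\le\min\{\delta_0(1+|y|),\ \delta(1+|y|)^{j+1}\}\qquad\text{for all }y.$$
Define $N$ by $\Phi(-N(w))=\int_w^\infty\varphi e^{-B}$. Whenever $\gamma:=\delta(1+|w|)^j\le\delta_0$,
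$$N(w)=w+O(\gamma(1+|w|)),\qquad N'(w)=1+O(\gamma).$$

*Proof.* By reflection, assume $w\ge0$. Let $Y\ge0$ have density proportional to $e^{-wy-y^2/2}$, and put $Z=Y(1+w+Y)$. The normalising integral is $\asymp1/(1+w)$, so $\mathbb E_Ye^{Z/4}=O(1)$. The hypothesis gives
$$|B(w+Y)-B(w)|\le\min\{\delta_0Z,\ \gamma Z(1+Z)\}.$$
Using $|e^x-1|\le|x|e^{|x|}$, we get for small $\delta_0$
$$\Phi(-N(w))=\Phi(-w)\,\mathbb E_Ye^{-B(w+Y)}=\Phi(-w)\,e^{-B(w)+O(\gamma)}.\tag{11}$$
Adding (11) at $w=0$ to its mirror image shows that $B(0)=O(\delta)$. Hence $B(w)=O(\gamma(1+w)^2)$.

Let $H(x)=\varphi(x)/\Phi(-x)>0$. Then (11) says
$$\int_w^{N(w)}H=B(w)+O(\gamma).$$
On the interval $|x-w|\le(1+w)/2$, the usual Mills ratio bounds give $H(x)\asymp1+w$ and $H(x)=x+O(1/(1+w))$. If $\delta_0$ is small, the first bound forces $N(w)$ to lie in this interval, with $N(w)-w=O(\gamma(1+w))$. The second then gives $(N(w)^2-w^2)/2=B(w)+O(\gamma)$. Finally, differentiating the definition of $N$ gives
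$$\log N'(w)=\frac{N(w)^2-w^2}2-B(w),\tag{12}$$
which is $O(\gamma)$. ∎

For the rest of this section fix a good $z$. Then $\varepsilon\le n^{-1/4}$ and $V\asymp n$.

**The numbers $\pi_i$.** Under $\mathbb P_v$, the variable $S^{(i)}-(k-1)$ has mean $\frac12-v_i=O(1)$ and variance $V/4+O(1)$. Its characteristic function $\chi$ satisfies
$$|\chi(\theta)|^2=\prod_{j\ne i}\big(1-(1-z_j^2)\sin^2(\theta/2)\big)\le e^{-cn\theta^2}\qquad(|\theta|\le\pi).$$
For $|\theta|\le n^{-1/3}$, the function $\log\chi$ has real part $-V\theta^2/8+O(\theta^2+n\theta^4)$ and imaginary part $O(|\theta|+n|\theta|^3)$. In that range, therefore,
$$\operatorname{Re}\chi(\theta)=e^{-V\theta^2/8}\big(1+O(\theta^2+n\theta^4+n^2\theta^6)\big).$$
Fourier inversion gives $\pi_i\sqrt{\pi V/2}=1+O(1/n)$.

Let $A(s)$ be the average of the numbers $\pi_i\sqrt{\pi V/2}$ with weights proportional to $(1-z_i^2)/D_i$. The $s$-derivatives of $\log D_i$ are bounded, so the first three derivatives of each normalised weight are at most $C$ times that weight in absolute value. Consequently
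$$A-1,\ A',\ A'',\ A'''=O(1/n)\qquad\text{on }\mathbb R.\tag{13}$$
By (4) and (7), $-Q'=Ae^{-\Lambda}\Lambda'/(\sqrt{2\pi V}\sinh s)$.

**The signed root.** Put $w=\operatorname{sgn}(s)\sqrt{2\Lambda(s)}$. Then
$$w=\sqrt{2n}\,\eta\sqrt{1+r_0},\qquad w'(s)=\sqrt{\frac n2}\,\frac{|h'|\,(1+r_1)}{\sqrt{h\,(1+r_0)}}\asymp\sqrt{\frac n{1+|s|}}.\tag{14}$$
Since $ww'=\Lambda'$, we have $-dQ/dw=\varphi(w)e^{-B(w)}$, where
$$e^{2B}=\frac{V\sinh^2s}{2A^2\Lambda}=\frac{\sinh^2s}{3h}\cdot\frac{1+\rho}{A^2(1+r_0)}.\tag{15}$$
By Lemma 6 and (13), the derivative of $B$ with respect to $s$ is $O(\min(|s|,1)+\varepsilon)$. Dividing by $w'(s)$, and treating $|s|\le1$ and $|s|>1$ separately, gives
$$|B'(w)|\le C\,\frac{T+|w|}n\qquad(w\in\mathbb R).\tag{16}$$

When $|w|\le\sqrt n$, the variable $s$ is bounded. There $\Lambda(s)/(ns^2)=\frac1n\int_0^1(1-y)\Lambda''(ys)\,dy$ is $\asymp1$ and has bounded derivatives, and $w'(s)\asymp\sqrt n$. So $B$ has three bounded derivatives as a function of $w/\sqrt n$. That is,
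$$B''(w)=O(1/n),\qquad B'''(w)=O(n^{-3/2})\qquad(|w|\le\sqrt n).\tag{17}$$

Let $N$ be associated with this $B$ as in Lemma 7. Then $\xi=N(w(t))$ for $t=t(z,\xi)$.

**Proposition 8.** Let $z$ be good, $\xi\in\mathbb R$, $t=t(z,\xi)$ and $w=w(t)$. Then
$$I=p_n(d)\sqrt{\frac{2n}3}\;e^{-\xi^2+F(t)}K,\qquad K=\frac{(1+\rho)^2N'(w)}{A(t)^2\sqrt{1+r_0(t)}\,(1+r_1(t))},\tag{18}$$
and
$$w=\xi+O\big(T(1+|\xi|)/n\big),\qquad N'(w)=1+O(T/n).\tag{19}$$
Moreover, there is $\kappa=\kappa(z)=1+O(1/n)$ such that
$$N'(w)=\kappa\big(1+O((1+|\xi|)n^{-3/2})\big)\qquad(|\xi|\le\sqrt n).\tag{20}$$

*Proof.* In (8) we have $\varphi(\xi)/|Q'(t)|=1/(N'(w)w'(t))$. By (12), $e^{-2\Lambda(t)}=e^{-\xi^2+2B(w)}N'(w)^2$. Substituting (14), (15) and $V=\frac{2n}3(1+\rho)$ gives (18).

Estimate (19) follows from (16) and Lemma 7 with $j=0$ and $\delta=CT/n$.

For (20), put $\kappa=\sqrt{1+B''(0)}$ and change variable to $x=\kappa w+B'(0)/\kappa$. The density becomes $\varphi(x)e^{-\tilde B(x)}$, where
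$$\kappa\tilde B'(x)=B'(w)-B'(0)-B''(0)w .$$
This is $O((T+|w|)/n)$ everywhere. It is also $O(w^2n^{-3/2})$ everywhere: use (17) for $|w|\le\sqrt n$, and the preceding bound otherwise. Since $1+|x|\asymp1+|w|$, Lemma 7 applies to $\tilde B$ with $j=1$ and $\delta=Cn^{-3/2}$. The chain rule gives (20). ∎

## 5. Proof of Theorem 4

Fix $\xi\ge0$ and put $s=s(\xi)$.

### Good points

By (1), $\xi=\sqrt{2n}\,\eta(s)(1+O(1/n))$. Together with (14) and (19), this gives
$$\eta(t)\sqrt{1+r_0(t)}=\eta(s)+O\big(\varepsilon^2(1+\eta(s))\big).\tag{21}$$
We claim that
$$t=s+\tau+O(\varepsilon^2),\qquad\tau=\begin{cases}-\eta(s)r_0(s)/(2\eta'(s)),&s\le1,\\[2pt]-\Delta(s)/h'(s),&s>1.\end{cases}\tag{22}$$

If $s\le1$, then (21) first gives $t-s=O(\varepsilon)$. Taylor expansion of (21) at $s$, using Lemma 6, then gives (22).

If $s>1$, then (21) gives $t\ge\frac12$ and $t\asymp s$. Hence $\log(1+\xi^2/n)=\log t+O(1)$. By (15), $B(w(t))=t-\frac12\log t+O(1)$. By (12) and (19), $\xi^2/2=\Lambda(t)+B(w(t))+O(1)$. Substituting into (1),
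$$2k\,h(s)=\Lambda(t)+t+O(1)=2k\big(h(t)+\Delta(t)\big)+O(1).$$
The last step uses (10), $2k=n+d+1$ and $t=h(t)+O(1)$. Thus
$$h(t)-h(s)=-\Delta(t)+O(1/n).$$
On $[\frac12,\infty)$ we have $h'\asymp1$ and $h''=O(1)$. So $t-s=O(\varepsilon)$, and Taylor expansion gives (22).

Now insert (22) into (18). By (2), (9), (13), (19) and Lemma 6,
$$I=\pi^{-1/2}e^{-\xi^2+F(s)}\Big(1+F'(s)\tau+2\rho-\tfrac12r_0(s)-r_1(s)+O(\varepsilon^2)\Big).$$
Each first-order term is a bounded deterministic multiple of one of the variables $\ell$ in Lemma 6. Therefore
$$\mathbb E[I;\text{good}]=\pi^{-1/2}e^{-\xi^2+F(s)}\big(1+O(1/n)\big).\tag{23}$$

### Bad points

We prove a crude bound valid for every $z$. By (6), $|Q'(0)|=\frac12\mathbb E_v|X|\ge\frac12$. Since $D(y,z_i)\le e^{|y|}$, formula (7) gives
$$|Q'(y)|\ge\tfrac12e^{-\Lambda(y)-|y|}\qquad(y\in\mathbb R).$$
Integrate this over $[t,t+1/n]$, using $|\Lambda'|\le2n$. We get $e^{-\Lambda(t)}\le Cn\,\Phi(-\xi)e^{|t|}$. Since $\Phi(-\xi)\asymp\varphi(\xi)/(1+\xi)$, these two bounds and (8) yield
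$$I\le Cn^2\,\frac{e^{-\xi^2}}{1+\xi}\,e^{2|t|+2dt}.\tag{24}$$

If $t<0$, then (6) gives $\frac12\le1-Q(t)\le e^t$, so $|t|\le\log2$.

If $t\ge0$, then (6) and $D(t,z_i)\ge e^t(1-z_i)/2$ give
$$\Phi(-\xi)\le e^{-\Lambda(t)-t}\le e^{W-2kt}.$$
By (1) and $h(s)\le s$, we also have $-\log\Phi(-\xi)\le2ks+O(\log n)$. Hence $t\le s+W/n+C$.

In both cases, (24), (2) and $\sqrt{1+s}\le C(1+\xi)$ give
$$I\le Cn^2e^{4W/n}e^{-\xi^2+F(s)}.$$
By Cauchy–Schwarz, Lemma 5 and $\mathbb P(\text{bad})=O(n^{-8})$,
$$\mathbb E[I;\text{bad}]=O(n^{-2})\,e^{-\xi^2+F(s)}.\tag{25}$$
Adding (23) and (25) proves Theorem 4. ∎

## 6. Proof of Theorem 1

Write $L=\log m$.

**Lemma 9.** As $m\to\infty$, $a(m)\sim\sqrt{8\pi L}/m^2$. For all $m\ge2$, we have $\mu_m^2=2L-\log L+O(1)$ and
$$\int e^{cZ_m}\,d\nu_m=O(1),\qquad Z_m(\xi)=1+(1+\mu_m)|\xi-\mu_m|+(\xi-\mu_m)^2 .$$

*Proof.* The function $J=\varphi\circ\Phi^{-1}$ is concave on $(0,1)$ and increasing on $(0,\frac12]$. It satisfies $J(x)\sim x\sqrt{2\log(1/x)}$ as $x\to0$. In particular $J(y/m)\le(1+y)J(1/m)$.

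The substitution $y=m\Phi(-\xi)$ gives
$$a(m)=\frac{2\sqrt\pi}m\int_0^mJ(y/m)(1-y/m)^{m-1}\,dy .$$
After division by $J(1/m)$, the integrand is at most $(1+y)e^{-y/2}$ and tends to $ye^{-y}$. Dominated convergence proves the first claim. It also follows that, under $\nu_m$, the variable $y$ has density at most $C(1+y)e^{-y/2}$. Hence $\int e^{|\log y|/2}d\nu_m=O(1)$.

Let $b\ge0$ satisfy $\Phi(-b)=1/m$, so that $b^2=2L-\log L+O(1)$. For $\xi\ge0$,
$$|\log y|=\Big|\int_b^\xi H\Big|\ge c\big((1+b)|\xi-b|+(\xi-b)^2\big).$$
For $\xi<0$, the density of $\nu_m$ is at most $Cm^22^{-m}e^{-\xi^2}$, and the expression in parentheses is $O(L+\xi^2)$. This proves the exponential moment bound with $b$ in place of $\mu_m$. That bound implies $\mu_m-b=O(1/(1+b))$, and both remaining claims follow. ∎

Put $g(\xi)=F(s(\xi))$ and $G=F\circ\eta^{-1}$. By (1),
$$g(\xi)=G\Big(\sqrt{\tfrac n{4k}}\;\psi\big(\xi/\sqrt n\big)\Big),\qquad\psi(x)=x\sqrt{1+x^{-2}\log(1+x^2)} .$$
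The function $\psi$ is smooth, with $\psi'=O(1)$ and $\psi''=O(1/(1+|x|))$. The first two derivatives of $\eta^{-1}(y)$ are $O(1+|y|)$ and $O(1)$. So (2) gives $G'(y)=O(1+|y|)$ and $G''=O(1)$. Therefore
$$g(0)=0,\qquad g'(\xi)=O\big(n^{-1/2}+|\xi|/n\big),\qquad g''=O(1/n).\tag{26}$$

For $\xi<0$, the symmetry in Theorem 4 gives the same formula for $f_d(\xi)$, with $k$ replaced by $n+1-k$ in (1). This multiplies the argument of $G$ by $1+O(1/n)$. With $\xi_-=\max(-\xi,0)$, we thus have for all real $\xi$
$$f_d(\xi)=\pi^{-1/2}\exp\Big(-\xi^2+g(\xi)+O\big((1+\xi_-^2)/n\big)\Big).\tag{27}$$

Since $\xi_-\le|\xi-\mu_m|$, equations (3), (26) and (27) give
$$P_d(m,n)=a(m)e^{g(\mu_m)}\int e^R\,d\nu_m,\qquad R=g'(\mu_m)(\xi-\mu_m)+O(Z_m/n).$$
The linear term has mean zero under $\nu_m$, and $|R|\le CZ_m/\sqrt n$. Using $e^R=1+R+O(R^2e^{|R|})$ and Lemma 9, we obtain $\int e^Rd\nu_m=1+O(1/n)$. This proves Theorem 1 for $n\ge n_0$.

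For each of the finitely many $n$ with $3\le n<n_0$, it suffices to show that both $P_d(m,n)$ and $a(m)e^{g(\mu_m)}$ are $\asymp m^{-n/k}$. For the latter, this follows from (2) and Lemma 9, since $s(\mu_m)=L/(2k)+O(1)$ and $n/k=2-(d+1)/k$.

For the former, let $e_k$ be the $k$th elementary symmetric polynomial, so that $2^{-n}e_k\le q\le e_k$. Restricting (3) to $\max U_i\le2^{-n}m^{-1/k}$, where $q\le1/m$, gives the lower bound. Sauermann [4, Lemma 3] proved that $\int_{(0,\infty)^n}\exp(-e_k)<\infty$ whenever $1\le k<n$, which holds here. By homogeneity,
$$P_d(m,n)\le\int_{(0,\infty)^n}\exp\big(-2^{-n}(m-1)e_k\big)=O(m^{-n/k}).\qquad∎$$

## 7. Proof of Theorem 2

Only finitely many pairs $(m,n)$ satisfy $\log m\le n<n_0$, so assume $n\ge n_0$. Put
$$\sigma=\frac{1+|\xi|}{\sqrt n},\qquad\alpha=\xi\sqrt{\frac3{2n}} .$$
Note that $\varepsilon\le T\sigma$ and $1/n\le\sigma^2$.

Let $|\xi|\le\sqrt n$ and let $z$ be good. By (14) and (19), $t=O(\sigma)$. Hence $\eta(t)=t(1+O(\sigma^2))/\sqrt3$ and $r_0(t)=\rho+O(\varepsilon\sigma)$. Using (14) and (19) again, and then (2),
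$$t=\alpha(1-\rho/2)+O(T^2\sigma^3),\qquad F(t)=2d\alpha+\frac{\alpha^2}2-d\rho\alpha+O(T^2\sigma^3).$$
By Lemma 6, (13) and (20),
$$K=K_0\exp\Big(-\big(\tfrac12r_0'(0)+r_1'(0)\big)\alpha+O(T^2\sigma^3)\Big),$$
where $K_0=\kappa\sqrt{1+\rho}/A(0)^2=1+O(\varepsilon)$ does not depend on $\xi$.

The quantities $\alpha$, $F(t)$ and $\log(K/K_0)$ are bounded, so we may expand the exponential to get
$$e^{F(t)}K=K_0\Big(1+2d\alpha+(\tfrac12+2d^2)\alpha^2-\alpha\ell+O(T^2\sigma^3)\Big),$$
where $\ell=d\rho+\frac12r_0'(0)+r_1'(0)=O(\varepsilon)$. Lemma 6 gives
$$\mathbb E[K_0\ell;\text{good}]=\mathbb E[\ell;\text{good}]+O(\mathbb E\varepsilon^2)=O(1/n).$$
By (25) and symmetry, bad points contribute $O(n^{-2})e^{-\xi^2}$ to the density. Averaging (18) therefore gives
$$f_d(\xi)=\frac{e^{-\xi^2}}{\sqrt\pi}\Big[c_{n,d}\big(1+2d\alpha+(\tfrac12+2d^2)\alpha^2\big)+O\big(\sigma^3e^{C\xi^2/n}\big)\Big],\tag{28}$$
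where $c_{n,d}=O(1)$ is independent of $\xi$. For $|\xi|>\sqrt n$ we have $\sigma>1$, so (28) holds there too, by (26) and (27).

The density integrates to $1$. Integrating (28) thus shows that
$$c_{n,d}=1-\frac{3(1+4d^2)}{8n}+O(n^{-3/2}).$$
Consequently,
$$f_d(\xi)=\frac{e^{-\xi^2}}{\sqrt\pi}\Big[1+\frac{d\sqrt6\,\xi}{\sqrt n}+\frac{3(1+4d^2)(\xi^2-\frac12)}{4n}+O\big(\sigma^3e^{C\xi^2/n}\big)\Big].$$
Multiply by $\Phi(\xi)^{m-1}$ and integrate. By Lemma 9, when $L\le n$,
$$\int\sigma^3e^{C\xi^2/n}\,d\nu_m=O\big((1+\mu_m)^3n^{-3/2}e^{2C\mu_m^2/n}\big)=O\big((L/n)^{3/2}\big).\qquad∎$$

## 8. Proof of Corollary 3

Put $M=\min(L,n)$ and $s=s(\mu_m)$. Lemma 9 and $\mu_m>0$ give $\mu_m^2\asymp L$. By (1),
$$4k\,h(s)=2L-\log M+O(1),\qquad h(s)\asymp L/n\asymp h(s_*).$$
Between $s$ and $s_*$ we therefore have $h'\asymp\sqrt{M/n}$. Since $F'$ is bounded, the mean value theorem and Theorem 1 give
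$$\mathrm{CW}(m,n)=m\,a(m)\exp\left(F(s_*)+O\Big(\frac{\log(2+M)}{\sqrt{nM}}\Big)\right).\tag{29}$$
The error term is always $O(n^{-1/2})$.

**(a)** We have $s_*=L/(2k)+O(1)$, so (2) gives $e^{F(s_*)}\asymp m^{(d+1)/k}/\sqrt{1+L/n}$. Combine this with $a(m)\asymp\sqrt L/m^2$ and $n/k=2-(d+1)/k$.

**(b)** Substitute $a(m)\sim\sqrt{8\pi L}/m^2$ and $L=2k\,h(s_*)\sim n\,h(s_*)$ into (29).

**(c)** By (29), we must show that $F(s_*)\to0$ if and only if $s_*\to0$. One direction is continuity. For the other, the expansion $h(s)=\sum_{j\ge1}2s^2/(s^2+\pi^2j^2)$ gives, for $s>0$,
$$(1+s^2/\pi^2)^{-1}\le\frac{3h(s)}{s^2}\le1,\qquad(1+s^2/\pi^2)^{-2}\le\frac{3h'(s)}{2s}\le1 .$$
Since $\sinh s\le se^{s^2/6}$, it follows that $(\sinh s/s)^2\le\Psi(s)\le e^{s^2}$. The lower bound settles the case $d=0$.

For $d=-1$, the upper bound gives $F(s)\le-s$ on $[0,1]$. For $s\ge1$, since $h$ and $h'$ increase,
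$$e^{F(s)}\le\frac1{6\sqrt3\,h'(1)\sqrt{h(1)}}\le\frac{(1+\pi^{-2})^{5/2}}4<\frac12 .$$

**(d)** Fix $n=2k-1$ and let $m\to\infty$. Then $s_*=L/(2k)+1+o(1)$, so
$$m\,a(m)\Psi(s_*)\sim\frac{\sqrt{8\pi L}}m\cdot\frac{e^2m^{1/k}}{6\sqrt3\,\sqrt{L/(2k)}}=\frac{2e^2}9\sqrt{3\pi k}\;m^{-(k-1)/k}.$$
Eventually $M=n$, so the error term in (29) is $O((\log k)/k)$. Comparison with Sauermann's theorem $\mathrm{CW}(m,n)\sim C_km^{-(k-1)/k}$ completes the proof. ∎
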